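\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\numberwithin{equation}{section}

\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\Q}{\mathbb{Q}}
\newcommand*{\N}{\mathbb{N}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\C}{\mathbb{C}}
\newcommand*{\E}{\mathbb{E}}
\newcommand*{\F}{\mathcal{F}}
\newcommand*{\one}{\mathbf{1}}

\begin{document}
\title[A short proof of a weighted random ergodic theorem]
{A short proof of the random pointwise ergodic theorem with Hardy field weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Select each natural number $n$ independently with probability $n^{-a}$, where $0<a<1/2$, and list the selected numbers as $a_1<a_2<\cdots$.
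Krause and Zorin-Kranich proved that, for Hardy field functions such as $p(n)=n^{3/2}$, almost surely the averages
\[
\frac1N\sum_{n=1}^N e(p(n))\,T^{a_n}f
\]
tend to $0$ almost everywhere, for all measure-preserving systems and all integrable $f$.
We give a short proof that works directly in $L^1$: one exponential moment and a truncation of $f$ reduce the problem to Birkhoff's theorem.
LaVictoire's maximal inequality, on which the earlier proofs rest, is not used, and his $L^1$ random ergodic theorem comes out as a special case.
\end{abstract}

\maketitle

\section{Introduction}
In this note a \emph{measure-preserving system} $(X,\mu,T)$ is a probability space with a measure-preserving map $T$, not necessarily invertible, and $Tf:=f\circ T$.
One calls a sequence $\{n_k\}\subset\N$ \emph{universally $L^p$-good} when
\[
\frac1N\sum_{k=1}^N T^{n_k}f
\]
has a limit almost everywhere, whatever the system and the function $f\in L^p(X)$.
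The sequence $n_k=k$ is universally $L^1$-good by Birkhoff's theorem \cite{Bi}.
For sparse sequences the exponent $p=1$ is delicate: the squares are universally $L^2$-good \cite{Bou} but not universally $L^1$-good \cite{BM}.

The following random model was studied by Bourgain \cite{Bou}.
Let $X_1,X_2,\dots$ be independent random variables with values in $\{0,1\}$ and $\E X_n=\sigma_n$, and let $a_1<a_2<\cdots$ enumerate the set $\{n:X_n=1\}$.
Bourgain's results concern $p>1$; the endpoint was reached by LaVictoire.

\begin{theorem}[{\cite[Theorem 1.1]{LaV}}]
\label{thm:lav}
If $\sigma_n=n^{-a}$ and $0<a<1/2$, then the sequence $\{a_n\}$ is universally $L^1$-good with probability one.
\end{theorem}

Motivated by work of Frantzikinakis, Lesigne, and Wierdl on random multiple averages \cite{FLW}, Krause and Zorin-Kranich inserted oscillating weights into these averages.
Write $e(t):=e^{2\pi it}$, fix $0<\epsilon<1$, and let $p$ be a real logarithmico-exponential function such that
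\begin{enumerate}
\item[(i)] $p(x+y+z)-p(x+y)-p(x+z)+p(x)=O(x^{\epsilon-1}yz)$ for $x,y,z>0$;
\item[(ii)] $|p(x)-q(x)|/\log x\to\infty$ whenever $q$ is a real multiple of a polynomial with rational coefficients.
\end{enumerate}
The model case is $p(x)=x^{1+\epsilon}$.

\begin{theorem}[\cite{KZ15}]
\label{thm:kz}
Let $\sigma_n=n^{-a}$ with $0<a<1/2$, and let $p$ satisfy the conditions above.
With probability one, for all measure-preserving systems $(X,\mu,T)$ and all $f\in L^1(X)$,
\[
\frac1N\sum_{n=1}^N e(p(n))\,T^{a_n}f\to0\quad\mu\text{-a.e.}
\]
\end{theorem}

The proof in \cite{KZ15} applies van der Corput's inequality twice and uses (i) to restore independence.
The simplest proof known to us is the later one in \cite{KZ17}, which combines Freedman's martingale inequality, a $TT^*$ argument on $\Z$, and Calder\'on's transference principle.
Both arguments treat bounded $f$, and then pass to $L^1$ by quoting the weak type $(1,1)$ maximal inequality behind Theorem~\ref{thm:lav}.
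That inequality is proved in \cite{LaV} by a refined Calder\'on--Zygmund decomposition.
Such decompositions also underlie its quantitative form \cite{KS} and its recent extension to $a=1/2$ \cite{BCK}.

Our purpose is to show that one can handle integrable functions at once, with little more effort than bounded ones require.
We prove the following statement, in which $\bar f$ is the conditional expectation of $f$ on the $T$-invariant sets.

\begin{theorem}
\label{thm:main}
Let $\sigma_n=n^{-a}$ with $0<a<1/2$, and let $b:\N\to\C$ be bounded.
With probability one, for all measure-preserving systems $(X,\mu,T)$ and all $f\in L^1(X)$,
\[
\frac1N\sum_{n=1}^N b(n)\,T^{a_n}(f-\bar f)\to0\quad\mu\text{-a.e.}
\]
\end{theorem}

The choice $b=1$ gives Theorem~\ref{thm:lav}, and the choice $b=e\circ p$ gives Theorem~\ref{thm:kz}.
Theorem~\ref{thm:main} is contained in the main result of \cite{KZ17}, which is moreover uniform over certain families of weights; we do not recover that uniformity.
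Our contribution is the proof.
Beyond elementary probability it quotes only Birkhoff's theorem and, for the invariant part of $f$ in Theorem~\ref{thm:kz}, the equidistribution of $p(n)$ modulo $1$.
It needs no sparse maximal inequality, Calder\'on--Zygmund decomposition, transference, or van der Corput inequality.

The device that makes this possible is to discard, at scale $N$, the points where the ordinary ergodic average of $|f|$ exceeds $N^\delta$.
By Birkhoff's theorem a typical orbit segment of length $N$ contains no such point once $N$ is large, and on the remaining set a plain second moment computation suffices.

Section~\ref{sec:prelim} collects the tools and derives the theorems from Proposition~\ref{prop:key}.
Section~\ref{sec:proof} contains the proof of that proposition.

\subsection{Acknowledgments}
Several ideas are borrowed.
Replacing the weight by a predictable one, so that the correlations become martingales, is due to Krause and Zorin-Kranich \cite{KZ17}, and the exponential moment we compute is the one behind Freedman's inequality \cite{Fr}.
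Splitting an autocorrelation into a point mass and a small remainder, and cutting $f$ at a height equal to the number of selected integers, come from Urban and Zienkiewicz \cite{UZ} and LaVictoire \cite{LaV}, who build on Christ \cite{Ch}.
Our Lemma~\ref{lem:crit} is a counterpart of \cite[Proposition 3.1]{LaV}.
Its proof follows the pattern of Etemadi's proof of the strong law \cite{Et}: truncation, lacunary times, monotonicity.
Lemma~\ref{lem:slow} is essentially \cite[Lemma 2.2]{FLW}, which is also used in \cite{KZ15}.
We have not seen elsewhere the second truncation described above, which takes the place of the Calder\'on--Zygmund decomposition.

\section{Preliminaries}
\label{sec:prelim}
\subsection{Notation and tools}
From here on $\sigma_n=n^{-a}$ with $0<a<1/2$.
Set
\[
S_N:=\sum_{n=1}^N X_n\quad(S_0:=0),
\qquad
A_Nf:=\frac1N\sum_{n=1}^N T^nf.
\]
The notation $U\lesssim V$ means $U\le CV$, where $C$ may depend on the fixed parameters and on the realization of $\{X_n\}$, but not on the indices $N,m,n$ or on $f$.

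Since $\sum_n \operatorname{Var}(X_n)/n^{2-2a}\le\sum_n n^{a-2}<\infty$, Kolmogorov's strong law of large numbers yields
\begin{equation}
\label{eq:lln}
S_N/N^{1-a}\to 1/(1-a)\quad\text{almost surely.}
\end{equation}

Birkhoff's theorem says that $A_Nf\to\bar f$ almost everywhere and in $L^1$, for each $f\in L^1(X)$.
Here $T\bar f=\bar f$ and $\int\bar f=\int f$.
In particular,
\begin{equation}
\label{eq:small}
\int_X\limsup_{N\to\infty}A_N|r|\,d\mu=\|r\|_1,\qquad r\in L^1(X).
\end{equation}

Logarithmico-exponential functions lie in a Hardy field, so the next result applies to them.

\begin{theorem}[Boshernitzan {\cite[Theorem 1.3]{Bos}}]
\label{thm:bos}
Let $p$ be a function of at most polynomial growth in a Hardy field.
If $|p(x)-q(x)|/\log x\to\infty$ for all $q\in\Q[x]$, then $\{p(n)\}$ is equidistributed modulo $1$.
In particular, $\frac1N\sum_{n=1}^Ne(p(n))\to0$.
\end{theorem}

\subsection{Strategy}
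First we check that Theorem~\ref{thm:main} implies Theorem~\ref{thm:kz}.
The function $p$ is smooth for large $x$.
Dividing (i) by $yz$ and letting $y=z\to0$ gives $p''(x)=O(x^{\epsilon-1})$, so $p$ has polynomial growth.
Now write
\[
\frac1N\sum_{n=1}^N e(p(n))T^{a_n}f
=\frac1N\sum_{n=1}^N e(p(n))T^{a_n}(f-\bar f)+\bar f\cdot\frac1N\sum_{n=1}^N e(p(n)),
\]
and apply Theorem~\ref{thm:main} to the first term and Theorem~\ref{thm:bos} to the second.

We turn to Theorem~\ref{thm:main}.
By linearity we may assume that $0\le b\le1$.
Define
\[
b_n:=b(S_{n-1}+1),\qquad c_n:=b_n\,(n^aX_n-1).
\]
Note that $b_n$ is determined by $X_1,\dots,X_{n-1}$.
Put $g:=f-\bar f$, and let $\approx$ indicate that the difference of the two sides tends to $0$ almost everywhere.
We claim that with probability one, for all systems and all $f\in L^1(X)$,
\begin{align}
\frac1N\sum_{n=1}^N n^aX_n\,b(S_n)\,T^ng
&=\frac1N\sum_{n=1}^N n^aX_n\,b_n\,T^ng \label{step:pred}\\
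&\approx\frac1N\sum_{n=1}^N b_n\,T^ng \label{step:key}\\
&\approx0. \label{step:slow}
\end{align}
The three steps are justified as follows.
\begin{enumerate}
\item[\eqref{step:pred}] is an identity, as $S_n=S_{n-1}+1$ whenever $X_n=1$.
\item[\eqref{step:key}] carries the main difficulty. It is the next proposition, applied to $g$.
\begin{proposition}
\label{prop:key}
With probability one, for all measure-preserving systems $(X,\mu,T)$ and all $f\in L^1(X)$, we have $\frac1N\sum_{n=1}^Nc_nT^nf\to0$ almost everywhere.
\end{proposition}
\item[\eqref{step:slow}] follows from the lemma below, because $|b_{n+1}-b_n|\le X_n$ and $S_N=o(N)$ by \eqref{eq:lln}.
\begin{lemma}
\label{lem:slow}
Let $0\le b_n\le1$ and $\sum_{n<N}|b_{n+1}-b_n|=o(N)$.
Then $\frac1N\sum_{n=1}^Nb_nT^n(f-\bar f)\to0$ almost everywhere, in any system and for any $f\in L^1(X)$.
\end{lemma}
\end{enumerate}

The claim implies Theorem~\ref{thm:main}.
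Indeed, it says that $U_N:=\sum_{n=1}^N n^aX_nb(S_n)T^ng$ is $o(N)$ at almost every point.
At such a point, summation by parts gives
\begin{align*}
\sum_{k=1}^{S_N}b(k)T^{a_k}g
&=\sum_{n=1}^NX_nb(S_n)T^ng\\
&=N^{-a}U_N+\sum_{n<N}\big(n^{-a}-(n+1)^{-a}\big)U_n=o(N^{1-a}).
\end{align*}
This is $o(S_N)$ by \eqref{eq:lln}, and $S_N$ runs through all positive integers.

\begin{proof}[Proof of Lemma~\ref{lem:slow}]
Each function $f-A_Hf$ has the form $u-Tu$ with $u\in L^1$, and $A_Hf\to\bar f$ in $L^1$.
Approximating $u$ by a bounded function, we can therefore write $f-\bar f=h-Th+r$ with $h\in L^\infty$ and $\|r\|_1$ as small as we wish.
Summing by parts,
\[
\Big|\sum_{n=1}^Nb_nT^n(h-Th)\Big|\le\Big(2+\sum_{n<N}|b_{n+1}-b_n|\Big)\|h\|_\infty=o(N).
\]
Thus $\limsup_N|\frac1N\sum_{n=1}^Nb_nT^n(f-\bar f)|\le\limsup_NA_N|r|$.
By \eqref{eq:small} the left side has integral at most $\|r\|_1$, so it vanishes almost everywhere.
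\end{proof}

\section{Proof of Proposition \ref{prop:key}}
\label{sec:proof}
For a real sequence $\{c_n\}$ and $1\le m<N$, write
\[
P_N:=\{n\le N:c_n>0\},\qquad
D_N:=\sum_{n=1}^Nc_n^2,\qquad
R_N(m):=\sum_{n=m+1}^Nc_nc_{n-m}.
\]
The size conditions that we shall impose are
\begin{equation}
\label{eq:size}
-1\le c_n\le n^a,\qquad |P_N|\lesssim N^{1-a}.
\end{equation}
They imply
\begin{equation}
\label{eq:diag}
D_N\le N+N^{2a}|P_N|\lesssim N^{1+a}.
\end{equation}
The first half of the proof is deterministic: for such sequences, any power saving in the correlations gives convergence for all integrable functions.

\begin{lemma}
\label{lem:crit}
Suppose that $\{c_n\}$ satisfies \eqref{eq:size} and that, for some $\delta>0$,
\begin{equation}
\label{eq:corr}
|R_N(m)|\lesssim N^{1-2\delta},\qquad 1\le m<N.
\end{equation}
Then, in any system and for any $f\in L^1(X)$,
\[
C_Nf:=\frac1N\sum_{n=1}^Nc_nT^nf\to0\quad\mu\text{-a.e.}
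\]
\end{lemma}

\begin{proof}
We may assume that $0\le f<\infty$.
Fix $\rho>1$.
In Steps 1 and 2 the parameter $N$ ranges over $\Lambda:=\{\lfloor\rho^k\rfloor:k\in\N\}$.
Summing geometric series, we have uniformly in $t>0$
\begin{equation}
\label{eq:geom}
\sum_{N\in\Lambda:\ N^{1-a}\ge t}N^{a-1}\lesssim\frac1t,
\qquad
\sum_{N\in\Lambda:\ N^{1-a}<t}N^{1-a}\lesssim t.
\end{equation}
Truncate $f$ twice, by setting
\[
f_N:=f\cdot\one_{\{f\le N^{1-a}\}}\cdot\one_{\{A_Nf\le N^\delta\}}.
\]

\emph{Step 1: $C_Nf_N\to0$ almost everywhere along $\Lambda$.}
Expand the square and use the invariance of $\mu$.
By \eqref{eq:diag}, \eqref{eq:corr}, and $0\le f_N\le f$,
\begin{align*}
\|C_Nf_N\|_2^2
&=\frac{D_N}{N^2}\int f_N^2+\frac2{N^2}\sum_{m=1}^{N-1}R_N(m)\int f_N\,T^mf_N\\
&\lesssim N^{a-1}\int f_N^2+N^{-2\delta}\int f_N\,A_Nf\\
&\le N^{a-1}\int_{\{f\le N^{1-a}\}}f^2+N^{-\delta}\int f.
\end{align*}
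The last line uses one truncation for each term.
By the first bound in \eqref{eq:geom} with $t=f(x)$, we get $\sum_{N\in\Lambda}\|C_Nf_N\|_2^2\lesssim\|f\|_1$.
Hence $\sum_{N\in\Lambda}|C_Nf_N|^2$ is finite almost everywhere.

\emph{Step 2: $C_N(f-f_N)\to0$ almost everywhere along $\Lambda$.}
For almost every $x$ and all sufficiently large $N\in\Lambda$, we claim that
\begin{enumerate}
\item[(a)] $A_Nf(T^nx)\le N^\delta$ for all $1\le n\le N$;
\item[(b)] $f(T^nx)\le N^{1-a}$ for all $n\in P_N$.
\end{enumerate}
For (a), observe that $A_Nf(T^nx)\le2A_{2N}f(x)$, which is bounded in $N$ by Birkhoff's theorem.
For (b), apply the Borel--Cantelli lemma: by \eqref{eq:size} and the second bound in \eqref{eq:geom},
\[
\sum_{N\in\Lambda}\sum_{n\in P_N}\mu\{T^nf>N^{1-a}\}
\lesssim\sum_{N\in\Lambda}N^{1-a}\mu\{f>N^{1-a}\}\lesssim\|f\|_1.
\]
By (a), the function $f-f_N$ agrees with $f\one_{\{f>N^{1-a}\}}$ at the points $Tx,\dots,T^Nx$.
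By (b), it vanishes at $T^nx$ when $n\in P_N$.
For all other $n\le N$ we have $|c_n|\le1$.
Consequently, for each $L\in\N$ and almost everywhere,
\[
\limsup_{N\in\Lambda}|C_N(f-f_N)|\le\limsup_{N\to\infty}A_N\big(f\one_{\{f>L\}}\big).
\]
By \eqref{eq:small} the right side has integral $\int_{\{f>L\}}f$, which tends to $0$ as $L\to\infty$.
So the left side vanishes almost everywhere.

\emph{Step 3: all $N$.}
Let $V_N:=\sum_{n=1}^N(1+c_n)T^nf$, so that $V_N/N=A_Nf+C_Nf$.
By Steps 1 and 2, $V_N/N\to\bar f$ almost everywhere along $\Lambda$.
Since $c_n\ge-1$, the sequence $V_N$ is nonnegative and nondecreasing.
Placing an arbitrary $N$ between consecutive elements of $\Lambda$, whose ratio tends to $\rho$, we obtain
\[
\rho^{-1}\bar f\le\liminf_{N\to\infty}\frac{V_N}N\le\limsup_{N\to\infty}\frac{V_N}N\le\rho\bar f
\quad\mu\text{-a.e.}
\]
Let $\rho$ decrease to $1$ along a sequence.
Then $V_N/N\to\bar f$, and so $C_Nf\to0$, almost everywhere.
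\end{proof}

The second half of the proof is probabilistic, and no dynamical system appears in it.

\begin{proposition}
\label{prop:corr}
With probability one, the sequence $c_n=b_n(n^aX_n-1)$ satisfies \eqref{eq:size} and
\[
|R_N(m)|\lesssim N^{1/2+a}\log N,\qquad 1\le m<N.
\]
\end{proposition}

\begin{proof}
We have $-1\le c_n\le n^a$, and $c_n>0$ forces $X_n=1$.
Thus \eqref{eq:size}, and with it \eqref{eq:diag}, follows from \eqref{eq:lln}.

Let $\F_n$ be the $\sigma$-algebra generated by $X_1,\dots,X_n$.
As $b_n$ is $\F_{n-1}$-measurable,
\[
\E(c_n\mid\F_{n-1})=0,\qquad \E(c_n^2\mid\F_{n-1})=b_n^2(n^a-1)\le n^a.
\]
Fix $1\le m<N$ and $t=\pm N^{-1/2-a}$.
For $m<n\le N$ we have $|tc_nc_{n-m}|\le N^{a-1/2}\le1$, and $c_{n-m}$ is $\F_{n-1}$-measurable.
The inequality $e^u\le1+u+u^2$, valid for $|u|\le1$, therefore gives
\[
\E\big(\exp(tc_nc_{n-m})\mid\F_{n-1}\big)\le1+t^2N^ac_{n-m}^2\le\exp\big(N^{-1-a}c_{n-m}^2\big).
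\]
Conditioning successively for $n=N,N-1,\dots,m+1$, we find that
\[
\E\exp\big(tR_N(m)-N^{-1-a}D_N\big)
\le\E\prod_{n=m+1}^N\exp\big(tc_nc_{n-m}-N^{-1-a}c_{n-m}^2\big)\le1.
\]
Apply Markov's inequality for both signs of $t$.
It shows that
\[
N^{-1/2-a}|R_N(m)|\le N^{-1-a}D_N+3\log N
\]
outside an event of probability at most $2N^{-3}$.
These probabilities are summable over all pairs $m<N$, so almost surely only finitely many pairs are exceptional.
The estimate now follows from \eqref{eq:diag}.
\end{proof}

Because $a<1/2$, Proposition~\ref{prop:corr} gives \eqref{eq:corr} with $\delta=(1-2a)/8$.
Lemma~\ref{lem:crit} thus applies on an event of probability one that depends neither on the system nor on $f$.
This proves Proposition~\ref{prop:key}, and with it Theorems~\ref{thm:main} and~\ref{thm:kz}.

\end{document}
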